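\documentclass[oneside]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\kX}{\mathcal{X}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\ch}{\overline{\mathfrak{a}_+}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{sp}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[From a building of type $\tilde{A}_r$ to the Weyl chamber]
{A short proof that the $F_0$-random walk on a building of type $\tilde{A}_r$ converges to the Brownian motion of the Weyl chamber}
\author{Claude}
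\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schapira proved that the rescaled radial part of the ground state transform of the simple random walk on an affine building of type $\tilde{A}_r$ converges to the Brownian motion of the Weyl chamber. We give a short proof, which applies to every isotropic random walk of finite range and every starting point, including the origin and the walls. It uses neither the radial transition probabilities nor any estimate of the transition density. It rests on one inequality, which compares Macdonald's polynomials with Harish-Chandra's unitary integral uniformly on the closed chamber.
\end{abstract}

\maketitle

\noindent \textbf{A.M.S. classification:} 60F17, 60B15, 60J10, 60J60, 51E24, 33D52.

\section{Introduction}

The Brownian motion of the Weyl chamber, or intrinsic BM, is a Brownian motion conditioned to stay forever in the chamber $\ka_+$ of a root system \cite{Bi1}. In rank one it is the three-dimensional Bessel process. In type $A_r$ it describes the eigenvalues of a Brownian Hermitian matrix of trace zero. It is also the scaling limit of the radial part of the infinite Brownian loop on a symmetric space of noncompact type \cite{ABJ}.

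\vspace{0.2cm}

This process has several discrete approximations. One is Biane's walk on the dominant weights \cite{Bi2}. Another was found by Bougerol and Jeulin on trees \cite{BJ}, and by Schapira in higher rank \cite{S}. Take the simple random walk on an affine building of type $\tilde{A}_r$, and let $(Y_n,n\ge0)$ be its Doob transform by the ground state $F_0$, started at the origin. The main result of \cite{S}, Theorem 6.1 there, says that the rescaled radial part $(\overline{Y_{[Nt]}}/\sqrt N,\,t\ge0)$ converges in law to the intrinsic BM started at $0$. For other nearest neighbor walks, convergence is obtained in \cite{S} when the limit starts inside the open chamber, and also from the origin when $r=2$.

The proof in \cite{S} counts galleries to compute the radial transition probabilities, and deduces the convergence of generators away from the walls. To start from the origin it adds a local limit theorem and a control of the walk at small times. This control relies on the heat kernel estimates of \cite{AST}, on a bound for the probability of hitting a wall, and on a reflection of paths.

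\vspace{0.2cm}

In this paper we replace all these steps by a comparison of eigenfunctions. The normalized Macdonald polynomials $\varphi_\theta$ are eigenfunctions of the walk $Y$. The averages $\psi_\theta$ of plane waves over the unitary group are eigenfunctions of the intrinsic BM. We show that
$$|\varphi_\theta(\la)-\psi_\theta(\la)|\le C|\theta|$$
for all $\theta$ and all dominant weights $\la$. The reason is that, up to a factor close to $1$, $\varphi_\theta(\la)$ is a signed average of the values of $\psi_\theta$ at finitely many points near $\la$, and that $\psi_\theta$ is $|\theta|$-Lipschitz. Under the diffusive scaling $\theta$ has order $N^{-1/2}$, so the two semigroups become uniformly close on the whole closed chamber. Convergence in the path space follows, and the walls and the origin need no separate treatment. The result, Theorem \ref{main}, contains both convergence theorems of \cite{S} and holds for all isotropic walks of finite range.

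Deducing limit theorems from a comparison of spherical functions with Bessel functions is an old idea. See Gallardo \cite{G} and Voit \cite{V} in rank one, and Clerc and Roynette \cite{CR} and R\"osler and Voit \cite{RV} for duals of compact symmetric spaces. On buildings, Parkinson \cite[Lemma 4.1]{Pa2} uses a uniform estimate of the same shape, at a different spectral point and with a plane wave in place of $\psi_\theta$, to prove the central limit theorem for the untransformed walk. Our Lemma \ref{harnack} is a form of the known lower bound for $F_0$. We include its short proof, which is the Harnack argument of \cite{A} and \cite{AST}. What we add is the uniform inequality above, and the observation that it suffices for the whole theorem.

\vspace{0.2cm}

The paper is organized as follows. Section \ref{prelim} fixes the notation and states the classical facts that we use. Section \ref{compar} compares the eigenfunctions, and Section \ref{conv} proves the convergence.

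\section{Preliminaries}
\label{prelim}

\noindent \textbf{The root system.} Let $\ka=\{x\in\R^{r+1}\mid x_1+\dots+x_{r+1}=0\}$, with the usual scalar product (extended bilinearly to $\ka_\C=\ka+i\ka$) and norm $|\cdot|$. The positive roots are $\kR^+=\{e_j-e_l\mid j<l\}$, the closed chamber is $\ch=\{x\in\ka\mid x_1\ge\dots\ge x_{r+1}\}$, and the Weyl group $W_0$ permutes the coordinates. We write $\la_1,\dots,\la_r$ for the fundamental weights, $P$ for the lattice they generate, and $P^+=P\cap\ch$. Set
$$\rho=\frac12\sum_{\alpha\in\kR^+}\alpha=\la_1+\dots+\la_r,\qquad \pi(x)=\prod_{\alpha\in\kR^+}\ps{\alpha}{x}.$$
Note that $\rho\in P^+$ and that $\ps{\alpha}{\rho}\ge1$ for all $\alpha\in\kR^+$.

\vspace{0.2cm}

\noindent \textbf{The affine building.} Let $\kX$ be the vertex set of a regular affine building of type $\tilde A_r$ with parameter $q\ge2$, and fix $O\in\kX$. Each apartment is a copy of the Coxeter complex, whose vertex set is $P$. For $\la\in P^+$, the sphere $V_\la(x)$ consists of the vertices $y$ for which some type-rotating isomorphism from an apartment onto the Coxeter complex sends $x$ to $0$ and $y$ to $\la$. The spheres centered at $x$ partition $\kX$, and their cardinalities $N_\la$ are finite, nonzero and independent of $x$ (see \cite{Pa1}). The radial part $\overline x\in P^+$ of a vertex is defined by $x\in V_{\overline x}(O)$. A function of $\la\in P^+$ is also viewed as a function on $\kX$ through $x\mapsto\overline x$.

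\vspace{0.2cm}

\noindent \textbf{The Macdonald polynomials.} For $\la\in P^+$ and $z\in\ka_\C$, let
\begin{equation}\label{macdo}
P_\la(z)=\frac{q^{-\ps{\rho}{\la}}}{W_0(q^{-1})}\sum_{w\in W_0}\mathbf c(wz)\,e^{\ps{\la}{wz}},\qquad
\mathbf c(z)=\prod_{\alpha\in\kR^+}\frac{1-q^{-1}e^{-\ps{\alpha}{z}}}{1-e^{-\ps{\alpha}{z}}},
\end{equation}
where $W_0(q^{-1})=\sum_{w\in W_0}q^{-l(w)}$ and $l(w)$ is the length of $w$. We use two standard properties.

First, $P_\la$ is a finite $W_0$-invariant combination of the exponentials $e^{\ps{\nu}{z}}$, $\nu\in P$, with nonnegative coefficients, and the coefficient of $e^{\ps{\la}{z}}$ is positive. (It is a positive multiple of a Hall--Littlewood polynomial with parameter $1/q$; see \cite[III, $(5.8')$ and $(5.11')$]{M}.) Hence $F_0(\la):=P_\la(0)$ is positive, and the functions
$$\varphi_\theta(\la):=\frac{P_\la(i\theta)}{F_0(\la)},\qquad\theta\in\ka,$$
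satisfy $|\varphi_\theta|\le1$.

Second, for all $x\in\kX$, $\mu\in P^+$ and $z\in\ka_\C$ (see \cite[Theorem 3.22]{Pa1}),
\begin{equation}\label{mean}
\sum_{y\in V_\mu(x)}P_{\overline y}(z)=N_\mu\, P_\mu(z)\,P_{\overline x}(z).
\end{equation}

\vspace{0.2cm}

\noindent \textbf{The $F_0$-random walk.} An isotropic random walk of finite range is a Markov chain on $\kX$ with kernel $p(x,y)=p_\mu$ for $y\in V_\mu(x)$, where only finitely many $p_\mu$ are nonzero. We fix such a walk, with $p_0<1$, and put $\kappa(z)=\sum_\mu p_\mu N_\mu P_\mu(z)$. By \eqref{mean},
$$Q(x,y)=\frac{p(x,y)F_0(\overline y)}{\kappa(0)F_0(\overline x)}$$
is a Markov kernel. The associated chain $(Y_n,n\ge0)$ is the $F_0$-random walk. Again by \eqref{mean},
\begin{equation}\label{eigenQ}
Q\varphi_\theta=\chi(\theta)\,\varphi_\theta,\qquad\text{where }\chi(\theta)=\kappa(i\theta)/\kappa(0).
\end{equation}
By the first property above, $\chi$ is the characteristic function of a finitely supported, $W_0$-invariant random vector $\xi\in\ka$, which is not identically zero. As $W_0$ acts irreducibly and nontrivially on $\ka$, this vector is centered and has covariance $\sigma^2\,\mathrm{Id}$ for some $\sigma>0$. Therefore
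\begin{equation}\label{clt}
\chi(\theta/\sqrt N)^{[Nt]}\longrightarrow e^{-\sigma^2t|\theta|^2/2}\qquad(N\to\infty).
\end{equation}

The nearest neighbor walks are those for which $p_\mu=0$ unless $\mu\in\{\la_1,\dots,\la_r\}$. The simple random walk of \cite{S} is the one with $p_{\la_j}$ proportional to $q^{-\ps{\rho}{\la_j}}$. Since $N_{\la_j}P_{\la_j}(z)=q^{\ps{\rho}{\la_j}}\sum_{\nu\in W_0\la_j}e^{\ps{\nu}{z}}$ (see \cite[Section 2]{AST}), its vector $\xi$ is uniform on $\bigcup_jW_0\la_j$. This set consists of the projections on $\ka$ of the indicator vectors of the nonempty proper subsets $J$ of $\{1,\dots,r+1\}$. For $\theta\in\ka$ we have $\sum_J(\sum_{j\in J}\theta_j)^2=2^{r-1}|\theta|^2$. So for the simple random walk
\begin{equation}\label{constant}
\sigma^2=\frac{2^{r-1}}{2^{r+1}-2}=\frac{2^{r-2}}{2^r-1}=:c.
\end{equation}

\vspace{0.2cm}

\noindent \textbf{The Brownian motion of the Weyl chamber.} Let $\kh$ be the space of Hermitian matrices of size $r+1$ and trace zero, with the scalar product $\mathrm{tr}(xy)$. We identify $\ka$ with the diagonal matrices in $\kh$, and denote by $\spec(x)\in\ch$ the ordered spectrum of $x\in\kh$. If $B$ is a standard Brownian motion in $\kh$, the intrinsic BM started at $a\in\ch$ is
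$$I^a_t=\spec(a+B_t).$$
By Dyson's theorem \cite{D}, this is the Doob transform by $\pi$ of the Brownian motion killed on the walls, extended to starting points on the walls. The density of $I^0_t$ is proportional to $\pi(x)^2e^{-|x|^2/2t}$. In \cite{S} time is normalized so that this density is proportional to $\pi(x)^2e^{-|x|^2/2ct}$, so the limit process there is $(I^0_{ct},t\ge0)$.

The map $f\mapsto f\circ\spec$ identifies $C_0(\ch)$ with the conjugation invariant functions in $C_0(\kh)$. The semigroup $(T_t)$ of the intrinsic BM then becomes the heat semigroup. In particular it is a Feller semigroup on $C_0(\ch)$.

For $\theta\in\ka$ and $x\in\kh$, set
$$\psi_\theta(x)=\int_{U(r+1)}e^{i\ps{\theta}{uxu^{-1}}}\,du,$$
where $du$ is the Haar probability measure. This is a conjugation invariant average of plane waves with frequencies of norm $|\theta|$. Hence $|\psi_\theta|\le1$, $\psi_\theta(sx)=\psi_{s\theta}(x)$ for $s>0$, and
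\begin{equation}\label{psi}
|\psi_\theta(x)-\psi_\theta(y)|\le|\theta|\,|x-y|,\qquad T_t\psi_\theta=e^{-t|\theta|^2/2}\,\psi_\theta.
\end{equation}
The formula of Harish-Chandra \cite{HC} and Itzykson and Zuber \cite{IZ} states that for all $x,\theta\in\ka$,
\begin{equation}\label{HC}
\pi(\rho)\sum_{w\in W_0}\det(w)\,e^{i\ps{x}{w\theta}}=\pi(i\theta)\,\pi(x)\,\psi_\theta(x).
\end{equation}

\vspace{0.2cm}

\noindent \textbf{Convergence of Markov chains.} We use the following case of the general approximation theorem for Feller processes \cite[Chapter 4, Theorem 2.12]{EK}.

\begin{theo}\label{EK}
Let $E$ be a locally compact separable metric space and $(S_t)$ a Feller semigroup on $C_0(E)$. Let $Q$ be a Markov kernel on a countable set $\kX$, and let $\eta_N:\kX\to E$ be maps such that, for all $f\in C_0(E)$ and $t\ge0$,
$$\big\|Q^{[Nt]}(f\circ\eta_N)-(S_tf)\circ\eta_N\big\|_\infty\longrightarrow0.$$
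If $\eta_N(x_N)\to a$ and $Y$ is the chain with kernel $Q$ started at $x_N$, then $(\eta_N(Y_{[Nt]}),t\ge0)$ converges in law in $\D(\R^+,E)$ to the Markov process with semigroup $(S_t)$ started at $a$.
\end{theo}

\section{Comparison of the eigenfunctions}
\label{compar}

In this section constants depend only on $r$ and $q$. Write $\mathbf c=b/\Delta$, with
$$\Delta(z)=\prod_{\alpha\in\kR^+}\big(e^{\ps{\alpha}{z}/2}-e^{-\ps{\alpha}{z}/2}\big),\qquad
b(z)=\prod_{\alpha\in\kR^+}\big(e^{\ps{\alpha}{z}/2}-q^{-1}e^{-\ps{\alpha}{z}/2}\big).$$
Expand $b(z)=\sum_{\nu\in\Lambda}b_\nu e^{\ps{\nu}{z}}$, where $\Lambda\subset\ka$ is finite. Note that $\sum_\nu b_\nu=b(0)=(1-q^{-1})^{|\kR^+|}>0$. Since $\Delta(wz)=\det(w)\Delta(z)$, Formula \eqref{macdo} reads
$$W_0(q^{-1})\,q^{\ps{\rho}{\la}}\,\Delta(z)\,P_\la(z)=\sum_{\nu\in\Lambda}b_\nu\sum_{w\in W_0}\det(w)\,e^{\ps{\la+\nu}{wz}}.$$
Take $z=i\theta$, apply \eqref{HC} to each inner sum, and divide by $\pi(i\theta)$. With $C_1=\pi(\rho)W_0(q^{-1})$, we obtain
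\begin{equation}\label{identity}
C_1\,q^{\ps{\rho}{\la}}\,j(\theta)\,P_\la(i\theta)=\sum_{\nu\in\Lambda}b_\nu\,\pi(\la+\nu)\,\psi_\theta(\la+\nu),
\end{equation}
where
$$j(\theta)=\frac{\Delta(i\theta)}{\pi(i\theta)}=\prod_{\alpha\in\kR^+}\frac{\sin(\ps{\alpha}{\theta}/2)}{\ps{\alpha}{\theta}/2}.$$
By continuity \eqref{identity} holds for every $\theta\in\ka$. At $\theta=0$ it gives
\begin{equation}\label{H}
H(\la):=C_1\,q^{\ps{\rho}{\la}}F_0(\la)=\sum_{\nu\in\Lambda}b_\nu\,\pi(\la+\nu).
\end{equation}
The terms of this sum have both signs. The next lemma says that there is little cancellation between them, even on the walls.

\begin{lem}\label{harnack}
There is a constant $C_2$ such that $|\pi(\la+\nu)|\le C_2H(\la)$ for all $\la\in P^+$ and $\nu\in\Lambda$.
\end{lem}

\begin{proof}
Let $\mu=k\rho$, where $k$ is a positive integer. For $\la\in P^+$ and $\alpha\in\kR^+$ we have $\ps{\alpha}{\la+\mu}\ge\ps{\alpha}{\la}+k\ge k$. Hence, as $k\to\infty$,
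$$\frac{H(\la+\mu)}{\pi(\la+\mu)}=\sum_{\nu\in\Lambda}b_\nu\prod_{\alpha\in\kR^+}\Big(1+\frac{\ps{\alpha}{\nu}}{\ps{\alpha}{\la+\mu}}\Big)\longrightarrow b(0)$$
uniformly in $\la\in P^+$. Fix $k\ge\max_{\alpha,\nu}|\ps{\alpha}{\nu}|$ so large that this ratio is always at least $b(0)/2$. Then
$$|\pi(\la+\nu)|\le\pi(\la+\mu)\le\frac{2}{b(0)}\,H(\la+\mu).$$
Now take $x\in V_\la(O)$, and identify an apartment containing $O$ and $x$ with the Coxeter complex, by a type-rotating isomorphism, so that $O=0$ and $x=\la$. The vertex $y=\la+\mu$ of this apartment lies in $V_\mu(x)$ and has radial part $\la+\mu$. At $z=0$ all the terms of \eqref{mean} are positive, so $F_0(\la+\mu)\le N_\mu F_0(\mu)F_0(\la)$. In other words $H(\la+\mu)\le q^{\ps{\rho}{\mu}}N_\mu F_0(\mu)\,H(\la)$, and $\mu$ does not depend on $\la$.
\end{proof}

\begin{prop}\label{key}
There is a constant $C$ such that, for all $\theta\in\ka$ and $\la\in P^+$,
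$$|\varphi_\theta(\la)-\psi_\theta(\la)|\le C|\theta|.$$
\end{prop}

\begin{proof}
Dividing \eqref{identity} by $H(\la)$ and using \eqref{H}, we get
$$j(\theta)\varphi_\theta(\la)-\psi_\theta(\la)=\sum_{\nu\in\Lambda}b_\nu\,\frac{\pi(\la+\nu)}{H(\la)}\,\big(\psi_\theta(\la+\nu)-\psi_\theta(\la)\big).$$
By Lemma \ref{harnack} and \eqref{psi}, the right-hand side has modulus at most $C_2|\theta|\sum_\nu|b_\nu||\nu|$. It remains to observe that $|\varphi_\theta|\le1$, and that $j$ is Lipschitz with $j(0)=1$.
\end{proof}

\section{Convergence toward the intrinsic BM}
\label{conv}

Let $(x_N)$ be a sequence of vertices such that $\overline{x_N}/\sqrt N$ tends to some $a\in\ch$. For each $N$, start the $F_0$-random walk at $x_N$ and set $Y^N_t=\overline{Y_{[Nt]}}/\sqrt N$.

\begin{theo}\label{main}
For every isotropic random walk of finite range with $p_0<1$, the process $(Y^N_t,t\ge0)$ converges in law in $\D(\R^+,\ch)$ toward $(I^a_{\sigma^2t},t\ge0)$ as $N\to\infty$. In particular, for the simple random walk started at $O$, the limit is $(I^0_{ct},t\ge0)$ with $c=2^{r-2}/(2^r-1)$.
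\end{theo}

\begin{proof}
Let $\eta_N(x)=\overline x/\sqrt N$ and fix $t\ge0$. For a bounded continuous function $f$ on $\ch$, set
$$\varepsilon_N(f)=\big\|Q^{[Nt]}(f\circ\eta_N)-(T_{\sigma^2t}f)\circ\eta_N\big\|_\infty,$$
the supremum being over $\kX$. This is a seminorm, and $\varepsilon_N(f)\le2\|f\|_\infty$. By Theorem \ref{EK}, it is enough to show that $\varepsilon_N(f)\to0$ for all $f\in C_0(\ch)$.

We begin with $f=\psi_\theta$. Since $Q$ is a contraction for $\|\cdot\|_\infty$ and $|\chi|\le1$, Formula \eqref{eigenQ} and Proposition \ref{key} give, for all $n\ge0$,
$$\big\|Q^n\psi_\theta-\chi(\theta)^n\psi_\theta\big\|_\infty=\big\|\big(Q^n-\chi(\theta)^n\big)(\psi_\theta-\varphi_\theta)\big\|_\infty\le2C|\theta|.$$
We apply this with $\theta/\sqrt N$ in place of $\theta$. As $\psi_\theta\circ\eta_N=\psi_{\theta/\sqrt N}$ on $\kX$, it follows from \eqref{psi} and \eqref{clt} that
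$$\varepsilon_N(\psi_\theta)\le\frac{2C|\theta|}{\sqrt N}+\Big|\chi(\theta/\sqrt N)^{[Nt]}-e^{-\sigma^2t|\theta|^2/2}\Big|\longrightarrow0.$$

Next let $f$ be such that $g=f\circ\spec$ is smooth and compactly supported on $\kh$. By Fourier inversion, $g(x)=\int_\kh e^{i\ps{y}{x}}\hat g(y)\,dy$ with $\hat g$ integrable. Averaging over the unitary conjugates of $x$ gives $f=\int_\kh\psi_{\spec(y)}\,\hat g(y)\,dy$. Therefore, by dominated convergence,
$$\varepsilon_N(f)\le\int_\kh\varepsilon_N(\psi_{\spec(y)})\,|\hat g(y)|\,dy\longrightarrow0.$$
Such functions $f$ are dense in $C_0(\ch)$, as one sees by truncating and then convolving with a radial mollifier on $\kh$. Since $\varepsilon_N(f)\le2\|f\|_\infty$, the convergence extends to all of $C_0(\ch)$. The last assertion of the theorem follows from \eqref{constant}.
\end{proof}

\begin{rem}
\emph{The control at small times, which is the longest step in \cite{S} (Proposition 6.1 there), is not needed above, but it can be read off directly from Proposition \ref{key}. Start $Y$ at $O$, and let $\tau$ be the first $n$ such that $|\overline{Y_n}|\ge R$. Since $|Q\varphi_\theta-\varphi_\theta|\le|1-\chi(\theta)|\le\sigma^2|\theta|^2/2$, optional stopping and Proposition \ref{key} give
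$$\big|1-\E\,\psi_\theta(\overline{Y_{\tau\wedge n}})\big|\le n\sigma^2|\theta|^2/2+C|\theta|.$$
Average this over $\theta$ distributed as $\spec(B_1)/R$, for which the mean of $\psi_\theta(x)$ is $e^{-|x|^2/2R^2}$. We obtain $\pp[\tau\le n]\le C'(nR^{-2}+R^{-1})$, with $C'$ independent of $n$ and $R$. For $R=\delta\sqrt N$ and $n=[Ns]$ this yields
$$\limsup_{N\to\infty}\,\pp\Big[\sup_{t\le s}|Y^N_t|\ge\delta\Big]\le C's/\delta^2.$$}
\end{rem}

\end{document}
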